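# Large cluster tilting subcategories are generated by finitely presented objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge 2$. We show that a locally finitely presented Grothendieck category with a $d$-cluster tilting subcategory is locally noetherian. Its $d$-cluster tilting subcategories are exactly the categories $\operatorname{Add}\mathcal M$, where $\mathcal M$ is a perfect $d$-cluster tilting subcategory of the finitely presented objects. For an Artin algebra $\Lambda$, every $d$-cluster tilting subcategory of $\operatorname{Mod}\Lambda$ is $\operatorname{Add}T$ for one finitely generated module $T$. Thus Iyama's finiteness question has a positive answer in the category of all modules. We also disprove, for every $d\ge2$, the conjecture of Ebrahimi and Nasr-Isfahani that the ind-completion of a small $d$-abelian category is $d$-rigid. The main tool is a characterization of $\Sigma$-pure-injectivity by the vanishing of one group of pure extensions.

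## 1. Introduction

Throughout, $d\geq 2$, and subcategories are full and closed under isomorphism. For a class $\mathcal C$ in an abelian category put
$$\mathcal C^\perp=\{Y:\operatorname{Ext}^i(\mathcal C,Y)=0\text{ for }0<i<d\},$$
and define ${}^\perp\mathcal C$ dually. The class $\mathcal C$ is *$d$-rigid* if $\mathcal C\subseteq\mathcal C^\perp$. It is *$d$-cluster tilting* if it is generating, cogenerating and functorially finite, and $\mathcal C=\mathcal C^\perp={}^\perp\mathcal C$.

We write $\operatorname{add}$, $\operatorname{Add}$ and $\operatorname{Prod}$ for the summands of finite coproducts, coproducts and products, and $\varinjlim\mathcal M$ for the class of filtered colimits of objects of $\mathcal M$. For an essentially small additive category $\mathcal M$, the completion $\operatorname{Ind}\mathcal M$ is the category of flat objects in the category $\operatorname{Mod}\mathcal M$ of additive functors $\mathcal M^{\rm op}\to\mathrm{Ab}$. We call $\mathcal M$ *perfect* if every flat functor is projective.

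### Previous results

Iyama [I] asked whether every $d$-cluster tilting subcategory $\mathcal M$ of $\operatorname{mod}\Lambda$ is of *finite type*, meaning that it has finitely many indecomposables up to isomorphism. This question has been related to the passage from $\operatorname{mod}\Lambda$ to $\operatorname{Mod}\Lambda$.

* Ebrahimi and Nasr-Isfahani [EN1] proved that $\operatorname{Add}\mathcal M$ is $d$-cluster tilting in $\operatorname{Mod}\Lambda$ if and only if $\mathcal M$ is of finite type. They asked whether *some* $d$-cluster tilting subcategory of $\operatorname{Mod}\Lambda$ contains $\mathcal M$, and how to describe its objects [EN1, Question 3.6].
* In [EN2] they studied $\operatorname{Ind}\mathcal M$ for any small $d$-abelian category $\mathcal M$. They showed that it is $d$-cluster tilting in a naturally associated Grothendieck category if it is $d$-rigid, for example if $\mathcal M$ is perfect. They conjectured that it is always $d$-rigid (Question A). For $d=2$ and $\mathcal M\subseteq\operatorname{mod}\Lambda$, with $\Lambda$ finite-dimensional, they proved that $\varinjlim\mathcal M$ is $2$-cluster tilting if and only if $\mathcal M$ is of finite type (Theorem B).
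* Fazelpour and Nasr-Isfahani [FN] extended the last theorem to all $d\ge2$ and all Artin algebras. They added the equivalent condition $\operatorname{Ext}^1(\varinjlim\mathcal M,\varinjlim\mathcal M)=0$.

These are the strongest results I know of. They test the two candidates $\operatorname{Add}\mathcal M$ and $\varinjlim\mathcal M$. They leave open whether there are other large cluster tilting subcategories, either between these two or unrelated to finitely presented objects. We show that there are none.

### New results

Let $\mathcal G$ be a locally finitely presented Grothendieck category, and $\operatorname{fp}\mathcal G$ its subcategory of finitely presented objects.

**Theorem 1 (classification).**

1. Let $\mathcal C$ be a generating subcategory of $\mathcal G$ with $\mathcal C=\mathcal C^\perp={}^\perp\mathcal C$. Then $\mathcal G$ is locally noetherian, $\mathcal C$ is $d$-cluster tilting and closed under filtered colimits, and every object of $\mathcal C$ is a coproduct of finitely presented objects with local endomorphism rings.
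2. If $\mathcal G$ is locally coherent, for example locally noetherian, then $\mathcal C\mapsto\mathcal C\cap\operatorname{fp}\mathcal G$ and $\mathcal M\mapsto\operatorname{Add}\mathcal M$ are inverse bijections between the $d$-cluster tilting subcategories of $\mathcal G$ and the perfect $d$-cluster tilting subcategories of $\operatorname{fp}\mathcal G$.

**Theorem 2 (module categories).**

1. If $R$ is any ring and the category $\operatorname{Mod}R$ of right modules has a $d$-cluster tilting subcategory, then $R$ is right artinian.
2. For an Artin algebra $\Lambda$, the $d$-cluster tilting subcategories of $\operatorname{Mod}\Lambda$ are exactly the categories $\operatorname{Add}T$, where $T$ is finitely generated and $\operatorname{add}T$ is $d$-cluster tilting in $\operatorname{mod}\Lambda$.
3. Let $\mathcal M\subseteq\operatorname{mod}\Lambda$ be $d$-cluster tilting, and let $X$ be the direct sum of representatives of its indecomposables. The following are equivalent:
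   - (a) $\mathcal M$ is of finite type;
   - (b) $\mathcal M$ is contained in a $d$-cluster tilting subcategory of $\operatorname{Mod}\Lambda$;
   - (c) $\operatorname{Mod}\Lambda$ has a $d$-cluster tilting subcategory;
   - (d) $\operatorname{Ext}^1_\Lambda\big((X^{(\omega_1)})^\omega,X^{(\omega)}\big)=0$.

   The subcategory in (b) is necessarily $\operatorname{Add}\mathcal M$.

Here $X^{(I)}$ is a coproduct and $X^I$ a product of copies of $X$. Part 3 implies Theorem B of [EN2] and its extension from [FN] quoted above, since $\varinjlim\mathcal M=\mathcal M^\perp$ is closed under products and coproducts.

Every small $d$-abelian category is equivalent to a $d$-cluster tilting subcategory of a small abelian category [EN3, Kv]. So the next theorem covers the general setting of [EN2].

**Theorem 3 (completions).** For a $d$-cluster tilting subcategory $\mathcal M$ of an essentially small abelian category $\mathcal A$, the following are equivalent:

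- (a) $\mathcal M$ is perfect;
- (b) $\operatorname{Ind}\mathcal M$ is $d$-rigid in $\operatorname{Mod}\mathcal M$;
- (c) $\operatorname{Ind}\mathcal M$ is $d$-abelian;
- (d) $\varinjlim\mathcal M$ is $d$-cluster tilting in $\operatorname{Ind}\mathcal A$;
- (e) $\mathcal M$ is contained in some $d$-cluster tilting subcategory of $\operatorname{Ind}\mathcal A$.

For every $d\ge2$ there is such a pair $\mathcal M\subseteq\mathcal A$, with $\mathcal A$ a Hom-finite length category over $\mathbb C$, for which $\operatorname{Ind}\mathcal A$ has no $d$-cluster tilting subcategory at all. In particular, Question A of [EN2] has a negative answer.

The equivalence of (a)–(d) is elementary given [EN2]. Condition (e) and the non-existence statement use Theorem 1, which rests on the following result.

**Theorem 4 (an Ext criterion).** An object $X\in\mathcal G$ is $\Sigma$-pure-injective if and only if every pure exact sequence
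$$0\to X^{(\omega)}\to E\to (X^{(\omega_1)})^\omega\to0$$
splits.

Theorem 4 holds in ZFC, with no cardinality restrictions. Its proof combines a diagonal argument in the style of Chase [Ch] with a coherent family on $\omega_1$. I took the idea of using coherence on an object of the form $\prod_\omega\bigoplus_{\omega_1}$ from the work of Bergfalk and Lambie-Hanson on derived limits and condensed abelian groups [BL].

Iyama's original question, for $\operatorname{mod}\Lambda$, is not settled here. The counterexamples in Theorem 3 are not module categories of Artin algebras.

## 2. Preliminaries

A short exact sequence in $\mathcal G$ is *pure* if $\operatorname{Hom}(F,-)$ keeps it exact for all $F\in\operatorname{fp}\mathcal G$. Pullbacks of pure exact sequences are pure. The canonical map $\bigoplus X_i\to\prod X_i$ is a pure monomorphism. For a filtered system, $\bigoplus X_i\to\varinjlim X_i$ is a pure epimorphism. An object $X$ is *$\Sigma$-pure-injective* if each $X^{(I)}$ is injective relative to pure exact sequences.

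For a morphism $u:F\to F'$ in $\operatorname{fp}\mathcal G$, put
$$\varphi_u(Y)=\{gu: g\in\operatorname{Hom}(F',Y)\}\subseteq\operatorname{Hom}(F,Y).$$
These are the *subgroups of finite definition*. Each $\varphi_u$ is a subfunctor of $\operatorname{Hom}(F,-)$ that commutes with products and coproducts.

We use the following standard facts.

**(F1)** An object $X$ is $\Sigma$-pure-injective if and only if, for every $F\in\operatorname{fp}\mathcal G$, the subgroups of finite definition of $\operatorname{Hom}(F,X)$ satisfy the descending chain condition. In that case every pure subobject of $X$ is a summand, and $X$ is a coproduct of objects with local endomorphism rings. The isomorphism classes of indecomposable pure-injective objects form a set. See [CB, §3.5] and [Kr, Chapter 12].

**(F2)** Let $\mathcal M\subseteq\operatorname{fp}\mathcal G$ be an additive subcategory. Then $Y\in\varinjlim\mathcal M$ if and only if every map from a finitely presented object to $Y$ factors through an object of $\mathcal M$. The functor $Y\mapsto\operatorname{Hom}(-,Y)|_{\mathcal M}$ is an equivalence $\varinjlim\mathcal M\simeq\operatorname{Ind}\mathcal M$, under which $\operatorname{Add}\mathcal M$ corresponds to the projective functors [CB, §§1.4, 4.1]. Hence $\mathcal M$ is perfect if and only if $\varinjlim\mathcal M=\operatorname{Add}\mathcal M$.

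**(F3)** The locally coherent Grothendieck categories are the categories $\mathcal G=\operatorname{Ind}\mathcal A$ with $\mathcal A$ essentially small abelian. Here $\mathcal A=\operatorname{fp}\mathcal G$ is an exact abelian subcategory. For objects of $\mathcal A$, the Ext groups in $\mathcal A$ and $\mathcal G$ agree. For $X\in\mathcal A$, the functors $\operatorname{Ext}^i_{\mathcal G}(X,-)$ preserve filtered colimits. See [CB, §2.4] and [KS, §§8.6, 15.3].

We also need the usual dimension shifting.

**Lemma 2.1.** The following statements, and their duals, hold in any abelian category.

1. Let $0\to C_{d-1}\to\dots\to C_0\to X\to0$ be exact, and let $N\in{}^\perp\{C_1,\dots,C_{d-1}\}$. Then every map $N\to X$ lifts to $C_0$.
2. Let $\mathcal C$ be $d$-rigid. For $0\le j\le d-2$, let $0\to X_{j+1}\to C_j\to X_j\to0$ be exact, with $C_j\to X_j$ a right $\mathcal C$-approximation. Then $X_{d-1}\in\mathcal C^\perp$.

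*Proof.* (1) Let $K_j$ be the image of $C_j\to C_{j-1}$, so that $K_{d-1}\cong C_{d-1}$. The connecting maps give injections
$$\operatorname{Ext}^1(N,K_1)\hookrightarrow\dots\hookrightarrow\operatorname{Ext}^{d-1}(N,K_{d-1})=0 .$$

(2) Let $N\in\mathcal C$. Rigidity and the approximation property give $\operatorname{Ext}^1(N,X_j)=0$ for $1\le j<d$. For $2\le i<d$, the map $\operatorname{Ext}^{i-1}(N,X_{j-1})\to\operatorname{Ext}^i(N,X_j)$ is onto. By induction, $\operatorname{Ext}^i(N,X_j)=0$ for $1\le i\le j<d$. ∎

## 3. The Ext criterion

"Almost all" means all but finitely many. An ordinal is identified with the set of smaller ordinals. The next lemma is a form of the classical construction of nontrivial coherent families on $\omega_1$.

**Lemma 3.1.** There are finite sets $S_\alpha(n)\subseteq\alpha$, for $\alpha<\omega_1$ and $n<\omega$, with the following properties.

1. If $\alpha<\beta<\omega_1$, then $S_\beta(n)\cap\alpha=S_\alpha(n)$ for almost all $n$.
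2. There is no sequence of sets $S(n)\subseteq\omega_1$ such that, for each $\alpha<\omega_1$, we have $S(n)\cap\alpha=S_\alpha(n)$ for almost all $n$.

*Proof.* We use recursion, maintaining (1). Put $S_0(n)=\emptyset$ and $S_{\alpha+1}(n)=S_\alpha(n)\cup\{\alpha\}$.

For a limit ordinal $\beta$, choose a cofinal sequence $\alpha_0<\alpha_1<\cdots$ in $\beta$. Choose integers $0=n_0<n_1<\cdots$ such that
$$S_{\alpha_j}(n)\cap\alpha_i=S_{\alpha_i}(n)\qquad\text{whenever } i\le j,\ n\ge n_j .$$
Put $S_\beta(n)=S_{\alpha_j}(n)$ for $n_j\le n<n_{j+1}$. Then $S_\beta(n)\cap\alpha_i=S_{\alpha_i}(n)$ for all $n\ge n_i$. Every $\alpha<\beta$ lies below some $\alpha_i$, so (1) holds for $\beta$.

Suppose a sequence $S(n)$ as in (2) exists. Choose $m(\alpha)$ such that $S(n)\cap\alpha=S_\alpha(n)$ for $n\ge m(\alpha)$. Some value $m$ is taken by $m(\alpha)$ for unboundedly many $\alpha$. For $n\geq m$, all the sets $S(n)\cap\alpha$ are therefore finite. Countable subsets of $\omega_1$ are bounded, so $S(n)$ is finite for $n\ge m$.

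On the other hand, each $\xi<\omega_1$ lies in $S_{\xi+1}(n)$ for all $n$, and hence in $S(n)$ for almost all $n$. Thus $\omega_1=\bigcup_{n\ge m}S(n)$ is countable, a contradiction. ∎

**Proof of Theorem 4.** If $X$ is $\Sigma$-pure-injective, the sequences split by definition. Conversely, assume that they all split.

*Step 1: construction of an extension.* Put
$$N=\prod_{n<\omega}X^{(\omega_1)},\qquad N_\alpha=\prod_{n<\omega}X^{(\alpha)}\quad(\alpha<\omega_1).$$
The $N_\alpha$ form a chain of summands of $N$. For $F\in\operatorname{fp}\mathcal G$ we have
$$\operatorname{Hom}(F,N)=\prod_{n<\omega}\operatorname{Hom}(F,X)^{(\omega_1)}=\bigcup_{\alpha<\omega_1}\operatorname{Hom}(F,N_\alpha),$$
because a countable union of finite subsets of $\omega_1$ is bounded. Finitely presented objects detect isomorphisms, so $N=\varinjlim N_\alpha$.

Let $t_{\alpha,n}:N_\alpha\to X$ be the projection onto the $n$-th factor $X^{(\alpha)}$, followed by the sum of the coordinates in $S_\alpha(n)$. These maps are the components of a morphism $t_\alpha:N_\alpha\to X^\omega$. Consider the pure exact sequence
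$$0\to X^{(\omega)}\to X^\omega\xrightarrow{\,q\,}Q\to0 .$$
For $\alpha<\beta$, almost all components of $t_\beta|_{N_\alpha}-t_\alpha$ vanish, by Lemma 3.1(1). So the maps $qt_\alpha$ are compatible and define $t:N\to Q$.

The pullback of the sequence along $t$ splits by hypothesis. Hence there is $h=(h_n):N\to X^\omega$ with $qh=t$. Put
$$\delta_{\alpha,n}=h_n|_{N_\alpha}-t_{\alpha,n}:N_\alpha\to X .$$
If $F$ is finitely presented and $x:F\to N_\alpha$, then $(h|_{N_\alpha}-t_\alpha)x$ factors through $X^{(\omega)}$, and so through a finite subcoproduct. Therefore
$$\delta_{\alpha,n}\,x=0\quad\text{for almost all }n. \tag{$*$}$$

*Step 2: a candidate for the sets $S(n)$.* Suppose that $X$ is not $\Sigma$-pure-injective. By (F1) there are $F\in\operatorname{fp}\mathcal G$ and subfunctors $\varphi_n=\varphi_{u_n}$ of $\operatorname{Hom}(F,-)$ with
$$\varphi_0(X)\supsetneq\varphi_1(X)\supsetneq\cdots .$$
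Choose $a_n\in\varphi_n(X)\setminus\varphi_{n+1}(X)$. Let $a_{n,\xi}:F\to N$ have coordinate $a_n$ in position $(n,\xi)$ and zero elsewhere. Define
$$S(n)=\{\xi<\omega_1: h_na_{n,\xi}\notin\varphi_{n+1}(X)\}.$$

*Step 3: diagonalization.* By Lemma 3.1(2), there is $\alpha<\omega_1$ for which the set
$$J=\{n:S(n)\cap\alpha\ne S_\alpha(n)\}$$
is infinite. For $n\in J$, choose $\xi_n<\alpha$ lying in exactly one of $S(n)$ and $S_\alpha(n)$. Then
$$\delta_{\alpha,n}\,a_{n,\xi_n}\notin\varphi_{n+1}(X). \tag{$**$}$$
Indeed, $t_{\alpha,n}a_{n,\xi_n}$ equals $a_n$ if $\xi_n\in S_\alpha(n)$, and equals $0$ otherwise. So exactly one of $h_na_{n,\xi_n}$ and $t_{\alpha,n}a_{n,\xi_n}$ belongs to the subgroup $\varphi_{n+1}(X)$.

We now define $x=(x_n)\in\prod_n\operatorname{Hom}(F,X)^{(\alpha)}=\operatorname{Hom}(F,N_\alpha)$ recursively. Write $x^{\le n}=(x_0,\dots,x_n,0,0,\dots)$. For $n\notin J$, put $x_n=0$. For $n\in J$, let $x_n$ be either $0$ or the element with the single entry $a_n$ in position $\xi_n$. By $(**)$, at least one of these two choices gives
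$$\delta_{\alpha,n}\,x^{\le n}\notin\varphi_{n+1}(X),$$
and we make such a choice.

All coordinates of $x-x^{\le n}$ lie in $\varphi_{n+1}(X)$. Since $\varphi_{n+1}$ commutes with products and coproducts, $x-x^{\le n}\in\varphi_{n+1}(N_\alpha)$. By functoriality, $\delta_{\alpha,n}(x-x^{\le n})\in\varphi_{n+1}(X)$. Hence $\delta_{\alpha,n}x\notin\varphi_{n+1}(X)$ for every $n\in J$. This contradicts $(*)$. ∎

**Corollary 3.2.** Let $\mathcal C\subseteq\mathcal G$ be closed under products, coproducts and summands, and suppose that $\operatorname{Ext}^1(\mathcal C,\mathcal C)=0$. Then:

1. every object of $\mathcal C$ is $\Sigma$-pure-injective;
2. for every filtered system in $\mathcal C$, the map $\bigoplus C_i\to\varinjlim C_i$ splits, so $\mathcal C$ is closed under filtered colimits;
3. $\mathcal C=\operatorname{Add}T=\operatorname{Prod}T$ for some object $T$, and $\mathcal C$ is functorially finite.

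*Proof.* Part (1) follows from Theorem 4. The kernel of the map in (2) is pure in $\bigoplus C_i\in\mathcal C$, so it is a summand by (F1).

For (3), let $T$ be the coproduct of representatives of the indecomposables in $\mathcal C$, which form a set by (F1). Every $Y\in\mathcal C$ is a coproduct $\bigoplus Y_i$ of indecomposables, so $Y\in\operatorname{Add}T$. It is also pure in $\prod Y_i\in\mathcal C$, hence a summand, so $Y\in\operatorname{Prod}T$. For any $Z\in\mathcal G$, the canonical maps $T^{(\operatorname{Hom}(T,Z))}\to Z$ and $Z\to T^{\operatorname{Hom}(Z,T)}$ are right and left $\mathcal C$-approximations. ∎

## 4. Proof of Theorem 1

In Steps 1–4, let $\mathcal C\subseteq\mathcal G$ be generating, with $\mathcal C=\mathcal C^\perp={}^\perp\mathcal C$. It contains the injective objects, so it is cogenerating.

**Step 1: $\mathcal C$ satisfies the hypotheses of Corollary 3.2.**

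The class ${}^\perp\mathcal C$ is closed under coproducts and summands. Closure under products needs an argument, because products in $\mathcal G$ need not be exact.

Let $Y_j\in\mathcal C$, choose injective resolutions $Y_j\to I_j^\bullet$, and put $I^\bullet=\prod_jI_j^\bullet$. For $N\in\mathcal C$, the complex
$$\operatorname{Hom}(N,I^\bullet)=\prod_j\operatorname{Hom}(N,I_j^\bullet)$$
is exact in degrees $1,\dots,d-1$. In each of these degrees, choose an epimorphism from an object of $\mathcal C$ onto the cycles of $I^\bullet$. It lifts to the preceding term, so $I^\bullet$ is exact in that degree. Thus
$$0\to\prod_jY_j\to I^0\to\dots\to I^d$$
is the beginning of an injective resolution. It follows that $\prod_jY_j\in\mathcal C^\perp=\mathcal C$.

By Corollary 3.2, $\mathcal C$ is functorially finite, hence $d$-cluster tilting. Moreover, it is closed under filtered colimits and equals $\operatorname{Add}T$ for some $T$.

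**Step 2: $\mathcal G$ is locally noetherian.**

A coproduct of injectives is pure in their product, which lies in $\mathcal C$. So it is a summand of that product, and is injective.

We now use the Bass–Papp argument. Let $X_1\subseteq X_2\subseteq\cdots$ be subobjects of a finitely presented object $X$, with union $U$. Embed each $X/X_n$ in an injective $E_n$. The induced maps $U\to E_n$ define a map $U\to\bigoplus E_n$, since almost all of them vanish on any given $X_m$. This map extends to $X$, so it factors through a finite subcoproduct. Therefore $U=X_n$ for large $n$.

Thus $\mathcal G$ is locally noetherian, and (F3) applies with $\mathcal A=\operatorname{fp}\mathcal G$.

**Step 3: the objects of $\mathcal C$ are coproducts of finitely presented objects.**

By (F1), it suffices to show that an object $N\in\mathcal C$ with local endomorphism ring is finitely presented.

For $X\in\mathcal G$, put $\Gamma X=T^{(\operatorname{Hom}(T,X))}$. This is a functor, though not an additive one: a map $f$ sends the copy of $T$ indexed by $g$ identically to the copy indexed by $fg$. The evaluation map $\Gamma X\to X$ is natural and is a right $\mathcal C$-approximation. It is an epimorphism because $\mathcal C$ is generating. Let $\Omega X$ be its kernel. We obtain an exact sequence
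$$0\to\Omega^{d-1}X\to\Gamma\Omega^{d-2}X\to\dots\to\Gamma X\to X\to0$$
that is natural in $X$. By Lemma 2.1(2), $\Omega^{d-1}X\in\mathcal C$.

Write $N=\varinjlim X_i$ with $X_i$ finitely presented, and take the colimit of these sequences. This gives an exact sequence
$$0\to C_{d-1}\to\dots\to C_0\to N\to0,\qquad C_0=\varinjlim\Gamma X_i .$$
All $C_j$ lie in $\mathcal C$ by Step 1. By Lemma 2.1(1), $C_0\to N$ splits. By Corollary 3.2(2), $\bigoplus\Gamma X_i\to C_0$ splits. Their composite factors through the canonical map $p:\bigoplus X_i\to N$, so $p$ has a section $s$.

Choose a nonzero map $f:F\to N$ with $F$ finitely presented. There is a projection $\pi$ of $\bigoplus X_i$ onto a finite subcoproduct with $\pi sf=sf$. Then $e=p\pi s$ satisfies $(1-e)f=0$, so $1-e$ is not invertible. As $\operatorname{End}N$ is local, $e$ is invertible. Hence $N$ is a summand of a finite coproduct of the $X_i$.

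This proves part 1. With $\mathcal M=\mathcal C\cap\mathcal A$, we have
$$\mathcal C=\operatorname{Add}\mathcal M=\varinjlim\mathcal M,$$
so $\mathcal M$ is perfect by (F2).

**Step 4: $\mathcal M$ is $d$-cluster tilting in $\mathcal A$.**

Let $X\in\mathcal A$. It is a quotient of a coproduct of objects of $\mathcal M$, hence of a finite subcoproduct. So $\mathcal M$ is generating in $\mathcal A$.

A left $\mathcal C$-approximation of $X$ is a monomorphism into a coproduct of objects of $\mathcal M$. It factors through a finite subcoproduct $M^0$, and $X\to M^0$ is again a monic left $\mathcal C$-approximation. So $\mathcal M$ is cogenerating and covariantly finite. Repeating this on cokernels gives an exact sequence
$$0\to X\to M^0\to\dots\to M^{d-1}\to0 \tag{1}$$
with all $M^j\in\mathcal M$. Here the last cokernel $M^{d-1}$ lies in ${}^\perp\mathcal C\cap\mathcal A=\mathcal M$ by the dual of Lemma 2.1(2).

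For contravariant finiteness, choose any exact sequence
$$0\to K\to M_{d-2}\to\dots\to M_0\to X\to0$$
with $M_j\in\mathcal M$. Let $0\to K\to L^0\to\dots\to L^{d-1}\to0$ be the sequence (1) for $K$. Since it is built from left approximations, $1_K$ extends to a chain map
$$(L^0\to\dots\to L^{d-2}\to L^{d-1})\longrightarrow(M_{d-2}\to\dots\to M_0\to X).$$
This is a quasi-isomorphism, so its cone is an exact sequence
$$0\to L^0\to L^1\oplus M_{d-2}\to\dots\to L^{d-1}\oplus M_0\to X\to0. \tag{2}$$
By Lemma 2.1(1), the map onto $X$ is a right $\mathcal M$-approximation.

Finally, $\mathcal M$ is $d$-rigid in $\mathcal A$ by (F3). If $X\in\mathcal A$ lies in ${}^\perp\mathcal M$, then Lemma 2.1(1), applied to (2) and $1_X$, shows that $X\in\mathcal M$. If $X\in\mathcal M^\perp$, the dual argument applied to (1) shows the same.

**Step 5: the converse.**

This direction is essentially [EN2, Corollary A]; we include a proof. Let $\mathcal G=\operatorname{Ind}\mathcal A$, and let $\mathcal M\subseteq\mathcal A$ be $d$-cluster tilting. We first show that, in $\mathcal G$,
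$$\mathcal M^\perp=\varinjlim\mathcal M .$$
The inclusion $\supseteq$ follows from (F3). Conversely, every $X\in\mathcal A$ has a sequence (1), by the dual of Lemma 2.1(2) in $\mathcal A$. If $Y\in\mathcal M^\perp$, then every map $X\to Y$ factors through $M^0$, by the dual of Lemma 2.1(1). So $Y\in\varinjlim\mathcal M$ by (F2).

Now let $\mathcal M$ be perfect and put $\mathcal C=\operatorname{Add}\mathcal M$. Then $\mathcal C^\perp=\mathcal M^\perp=\mathcal C$. The class $\mathcal C$ is generating and contravariantly finite. By Lemma 2.1(2), every $X\in\mathcal G$ has a resolution $0\to C_{d-1}\to\dots\to C_0\to X\to0$ with all $C_j\in\mathcal C$. If $X\in{}^\perp\mathcal C$, then $C_0\to X$ splits by Lemma 2.1(1). Hence ${}^\perp\mathcal C=\mathcal C$, and $\mathcal C$ is $d$-cluster tilting by part 1.

A finitely presented summand of a coproduct is a summand of a finite subcoproduct, so $\mathcal C\cap\mathcal A=\mathcal M$. Together with Steps 3 and 4, this proves part 2. ∎

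## 5. Proof of Theorem 2

The first lemma is known. It is a version of Auslander's argument for pure semisimple Artin algebras; compare [EN1, §4].

**Lemma 5.1.** Let $\Lambda$ be an Artin algebra and $\mathcal M\subseteq\operatorname{mod}\Lambda$ a $d$-cluster tilting subcategory. If the direct sum $X$ of representatives of its indecomposables is $\Sigma$-pure-injective, then $\mathcal M$ is of finite type.

*Proof.* Let $N_0\xrightarrow{f_0}N_1\xrightarrow{f_1}\cdots$ be non-isomorphisms between indecomposables of $\mathcal M$, and put $u_n=f_{n-1}\cdots f_0$. By (F1), $\varphi_{u_n}(X)=\varphi_{u_{n+1}}(X)$ for some $n$. The same equality holds for the summand $N_n$ of $X$. Thus $u_n=gf_nu_n$ for some $g:N_{n+1}\to N_n$. Since $gf_n$ lies in the radical of $\operatorname{End}N_n$, we get $u_n=0$.

For each indecomposable $N\in\mathcal M$, compose a left almost split map $N\to E$ in $\operatorname{mod}\Lambda$ with a left $\mathcal M$-approximation of $E$. Call the finitely many components of this composite, with indecomposable targets, the *arrows* from $N$. They are non-isomorphisms. Every non-isomorphism from $N$ to an indecomposable of $\mathcal M$ is a sum of maps factoring through arrows from $N$.

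Consider the paths of arrows that start at an indecomposable projective module and have nonzero composite, including paths of length zero. By the first paragraph and König's lemma, there are finitely many.

Suppose that an indecomposable $Y\in\mathcal M$ is not isomorphic to the endpoint of any such path. By induction on $\ell$, every map from an indecomposable projective to $Y$ is a sum of maps factoring through such paths of length $\ell$. For large $\ell$ this forces $\operatorname{Hom}(\Lambda,Y)=0$, which is impossible. ∎

Hanihara and Iyama [HI] prove a triangulated analogue of the next lemma.

**Lemma 5.2.** If one $d$-cluster tilting subcategory of $\operatorname{mod}\Lambda$ is of finite type, then all are.

*Proof.* Let $\operatorname{add}T$ and $\mathcal M$ be $d$-cluster tilting. For each indecomposable summand of $T$, choose a coresolution (1) by objects of $\mathcal M$. Let $V\in\mathcal M$ be the sum of all the objects $M^j$ that occur. We show that $\mathcal M=\operatorname{add}V$.

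*Claim.* If $0\to T_r\to\dots\to T_0\to Y\to0$ is exact with $T_j\in\operatorname{add}T$, then $Y$ is isomorphic in $D^b(\operatorname{mod}\Lambda)$ to a complex over $\operatorname{add}V$ concentrated in degrees $[-r,d-1]$.

For $r=0$ this holds by the choice of $V$. For $r>0$, represent the kernel of $T_0\to Y$ by a complex $U$ over $\operatorname{add}V$ in degrees $[-r+1,d-1]$. Represent $T_0$ by such a complex $W$ in degrees $[0,d-1]$. Consider the spectral sequence
$$E_1^{s,i}=\bigoplus_p\operatorname{Ext}^i(U^p,W^{p+s})\ \Longrightarrow\ \operatorname{Hom}_{D^b}(U,W[s+i]).$$
If $U^p$ and $W^{p-i}$ are both nonzero, then $i\le d-1$. So rigidity gives $E_1^{-i,i}=0$ for all $i>0$. Consequently every morphism $U\to W$ in $D^b$ is represented by a chain map. The cone of a chain map representing the inclusion of the kernel proves the claim.

Now let $N\in\mathcal M$. By Lemma 2.1(2), the claim applies to $N$ with $r=d-1$. Let $B$ be the resulting complex, and put $Z=\ker(B^0\to B^1)$. We have exact sequences
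$$0\to B^{-(d-1)}\to\dots\to B^{-1}\to Z\xrightarrow{\,p\,}N\to0,$$
$$0\to Z\to B^0\to\dots\to B^{d-1}\to0 .$$
By Lemma 2.1(1), $p$ has a section. By its dual, $p$ extends to $B^0$. So $N$ is a summand of $B^0\in\operatorname{add}V$. ∎

**Proof of Theorem 2.** (1) By Theorem 1, $R$ is right noetherian. The module $R_R$ belongs to the cluster tilting subcategory, so it is $\Sigma$-pure-injective. Each principal left ideal $Ra$ is a subgroup of finite definition of $\operatorname{Hom}(R,R)=R$. These ideals therefore satisfy the descending chain condition, and $R$ is right perfect by Bass's theorem. A right noetherian, right perfect ring is right artinian.

(2) Let $\mathcal C\subseteq\operatorname{Mod}\Lambda$ be $d$-cluster tilting. By Theorem 1, $\mathcal C=\operatorname{Add}\mathcal M$ with $\mathcal M$ $d$-cluster tilting in $\operatorname{mod}\Lambda$. The objects of $\mathcal C$ are $\Sigma$-pure-injective by Corollary 3.2, so $\mathcal M=\operatorname{add}T$ for some $T$ by Lemma 5.1. Conversely, $\operatorname{add}T$ is perfect because $\operatorname{End}T$ is an Artin algebra, so Theorem 1(2) applies.

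(3) If (a) holds, then $\operatorname{Add}\mathcal M$ is $d$-cluster tilting, and hence closed under products. This gives (b) and (d). Clearly (b) implies (c). Part (2) and Lemma 5.2 show that (c) implies (a). Theorem 4 and Lemma 5.1 show that (d) implies (a).

Finally, a $d$-cluster tilting subcategory $\mathcal C$ containing $\mathcal M$ satisfies
$$\operatorname{Add}\mathcal M\subseteq\mathcal C\subseteq\mathcal M^\perp=\varinjlim\mathcal M .$$
The two ends are equal by (a). ∎

## 6. Proof of Theorem 3

### The equivalences

The implications (a)⇒(b) and (d)⇒(e) are immediate. Theorem 1 and (F2) give (a)⇒(d). The implication (d)⇒(c) is Jasso's theorem that $d$-cluster tilting subcategories of abelian categories are $d$-abelian [J, Theorem 3.16].

Assume (e). By Theorem 1, $\mathcal M$ lies in a perfect $d$-cluster tilting subcategory $\mathcal M'$ of $\mathcal A$. Then $\mathcal M'\subseteq\mathcal M^\perp\cap\mathcal A=\mathcal M$, so (a) holds.

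It remains to derive (a) from each of (b) and (c). Given a flat functor $F$, choose an exact sequence $0\to K\to P\to F\to0$ with $P$ projective. Then $K$ is flat. Under (b), the sequence splits.

Under (c), the sequence $P\to F\to0\to\dots\to0$ is a $d$-cokernel of the monomorphism $K\to P$ in $\operatorname{Ind}\mathcal M$. By the axioms of a $d$-abelian category [J, Definition 3.1], the sequence
$$K\to P\to F\to0\to\dots\to0$$
is $d$-exact. It has $d+2\ge4$ terms, so $\operatorname{Hom}(F,P)\to\operatorname{Hom}(F,F)\to0$ is exact. In both cases $F$ is projective.

### The counterexample

Let $G=\mathrm{SL}_{d+1}(\mathbb C)$, and let $\mathcal A$ be the category of $G$-equivariant coherent sheaves on $\mathbb P^d$. The action is transitive, so every object of $\mathcal A$ is a vector bundle. Hence $\mathcal A$ is a Hom-finite length category, and $E\mapsto E^\vee$ is an exact duality on it. Since $G$ is linearly reductive,
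$$\operatorname{Ext}^i_{\mathcal A}(E,F)=H^i(\mathbb P^d,E^\vee\otimes F)^G; \tag{3}$$
see [Jan, I.4.5 and I.5.12].

Let $\mathcal M$ consist of the finite direct sums of bundles $V\otimes\mathcal O(n)$, where $n\in\mathbb Z$ and $V$ is a finite-dimensional rational representation of $G$. Formula (3) gives
$$\operatorname{Ext}^i_{\mathcal A}(V\otimes\mathcal O(n),F)=\operatorname{Hom}_G\big(V,H^i(F(-n))\big). \tag{4}$$

*Approximations.* Let $S$ be the homogeneous coordinate ring of $\mathbb P^d$. For $F\in\mathcal A$, the graded $S$-module $\Gamma_*F=\bigoplus_nH^0(F(n))$ is finitely generated, because $F$ is a vector bundle. Choose a graded $G$-stable complement $W$ to $S_+\Gamma_*F$. The equivariant surjection $W\otimes S\to\Gamma_*F$ sheafifies to an epimorphism $M\to F$ with $M\in\mathcal M$. This map is surjective on global sections after every twist. By (4) with $i=0$ and complete reducibility, it is a right $\mathcal M$-approximation.

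The duality preserves $\mathcal M$, so it supplies monic left approximations. Thus $\mathcal M$ is generating, cogenerating and functorially finite.

*Orthogonality.* By (4), $F\in\mathcal M^\perp$ if and only if $H^i(F(n))=0$ for all $0<i<d$ and all $n$. This holds for $F\in\mathcal M$. Conversely, Horrocks' criterion [OSS, Chapter I, §2.3] says that a vector bundle with this vanishing is a direct sum of line bundles. Then $\Gamma_*F$ is free, so the minimal surjection $W\otimes S\to\Gamma_*F$ is an isomorphism. Hence $F\in\mathcal M$.

So $\mathcal M^\perp=\mathcal M$ in $\mathcal A$, and by duality ${}^\perp\mathcal M=\mathcal M$. Therefore $\mathcal M$ is $d$-cluster tilting, and in particular $d$-abelian.

*Non-existence.* For $0\neq F\in\mathcal A$, formula (3) and Serre duality give
$$\operatorname{Ext}^d_{\mathcal A}(F\otimes\omega_{\mathbb P^d}^{-1},F)\cong\operatorname{End}_{\mathcal A}(F)^*\neq0 .$$
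So $\mathcal A$ has no nonzero injective object.

Suppose that $\operatorname{Ind}\mathcal A$ had a $d$-cluster tilting subcategory. It would contain a nonzero injective object of $\operatorname{Ind}\mathcal A$. By Theorem 1, that object would have a nonzero summand in $\mathcal A$, and this summand would be injective in $\mathcal A$. This is a contradiction.

Thus (e) fails for $\mathcal M$. Consequently $\operatorname{Ind}\mathcal M$ is neither $d$-rigid in $\operatorname{Mod}\mathcal M$ nor $d$-abelian. ∎

## References

- [BL] J. Bergfalk and C. Lambie-Hanson, *Infinitary combinatorics in condensed mathematics and strong homology*, arXiv:2412.19605.
- [CB] W. Crawley-Boevey, *Locally finitely presented additive categories*, Comm. Algebra 22 (1994), 1641–1674.
- [Ch] S. U. Chase, *Direct products of modules*, Trans. Amer. Math. Soc. 97 (1960), 457–473.
- [EN1] R. Ebrahimi and A. Nasr-Isfahani, *Pure semisimple $n$-cluster tilting subcategories*, arXiv:1903.11307.
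- [EN2] R. Ebrahimi and A. Nasr-Isfahani, *The completion of $d$-abelian categories*, J. Algebra 645 (2024), 143–163; arXiv:2210.00265.
- [EN3] R. Ebrahimi and A. Nasr-Isfahani, *Higher Auslander's formula*, arXiv:2006.06472.
- [FN] Z. Fazelpour and A. Nasr-Isfahani, *The rigidity of filtered colimits of $n$-cluster tilting subcategories*, arXiv:2406.13244.
- [HI] N. Hanihara and O. Iyama, *Silting correspondences and Calabi–Yau dg algebras*, arXiv:2508.12836.
- [I] O. Iyama, *Auslander–Reiten theory revisited*, arXiv:0803.2841.
- [J] G. Jasso, *$n$-abelian and $n$-exact categories*, Math. Z. 283 (2016), 703–759.
- [Jan] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.
- [Kr] H. Krause, *Homological Theory of Representations*, Cambridge Univ. Press, 2022.
- [KS] M. Kashiwara and P. Schapira, *Categories and Sheaves*, Springer, 2006.
- [Kv] S. Kvamme, *Axiomatizing subcategories of abelian categories*, J. Pure Appl. Algebra 226 (2022).
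- [OSS] C. Okonek, M. Schneider and H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980.
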